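\documentclass{amsproc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title[Shrinking solitons with nonnegative Ricci curvature]{Shrinking Ricci Solitons with Nonnegative Ricci Curvature have Finite Topological Type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the finite type conjecture of Fang, Man and Zhang for complete gradient shrinking Ricci solitons with nonnegative Ricci curvature, in every dimension and with no upper bound on curvature. It is enough that the integral of the Ricci curvature along minimal geodesics has a lower bound slightly better than the linear one which holds on every such soliton. Under this hypothesis the scalar curvature grows subquadratically, and the asymptotic cone is unique and is a metric cone. If the Ricci curvature is nonnegative, a line in the cone splits the soliton. The proofs rest on a substitute for Toponogov's theorem that comes from the soliton equation.
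\end{abstract}

\maketitle

\section{Introduction}

We consider complete connected Riemannian manifolds $(M^n,g)$, $n\geq 2$, with a smooth function $f$ such that
\begin{equation}\label{Soliton}
\Ric+\Hess f=\tfrac12 g .
\end{equation}
These are the gradient shrinking Ricci solitons, or \emph{shrinkers}. We normalize $f$ so that $R+|\nabla f|^2=f$, where $R$ is the scalar curvature. We fix a minimum point $p$ of $f$ and write $r=d(p,\cdot)$.

The fundamental group of a shrinker is finite, by a theorem of Wylie \cite{Wy}. Fang, Man and Zhang \cite[Conjecture 3]{FMZ} conjectured that every shrinker has finite topological type, that is, that it is homeomorphic to the interior of a compact manifold with boundary. They proved this when $R$ is bounded, and when the Ricci curvature is bounded below and the injectivity radius is bounded away from zero. By the estimates of Cao and Zhou \cite{CZ}, the first condition can be relaxed to $R\leq \alpha r^2+C$ with $\alpha<1/4$. He \cite{He} has bounded Betti numbers under growth conditions on the Ricci tensor. For K\"ahler shrinkers the conjecture was proved by Sun and Zhang \cite{SZ}, and Esparza and Zhang \cite{EZ} gave an analytic proof by showing that $R$ is subquadratic; see also \cite{LZ}.

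Outside the K\"ahler case, these results control the curvature from above or the injectivity radius from below. We use only a lower bound on the Ricci curvature, and only in an integrated form. For $t>0$ let
\[
\Phi(t)=\sup_\sigma\left(-\int_\sigma \Ric(\sigma',\sigma')\,ds\right),
\]
where $\sigma$ ranges over the unit speed minimal geodesics contained in $\overline B(p,t)$, including those of length zero. The function $\Phi$ is nonnegative and nondecreasing, and it vanishes when $\Ric\geq0$. Our hypothesis is
\begin{equation}\label{Dini}
\int_1^\infty \frac{\Phi(t)}{t^2}\,dt<\infty .
\end{equation}

\begin{thm}\label{Main}
Let $M$ be a shrinker with $\Ric\geq 0$ or, more generally, one that satisfies (\ref{Dini}). Then $R=o(r^2)$, the critical set of $f$ is compact, and $M$ is diffeomorphic to the interior of a compact manifold with boundary.
\end{thm}

Every shrinker satisfies $\Phi(t)\leq t+\sqrt{2n}$, by (\ref{Growth}) and (\ref{Ends}) below. Thus (\ref{Dini}) asks for little more than a logarithmic improvement of a universal bound. It holds whenever $\Ric\geq-\kappa(r)g$ for a nonincreasing function $\kappa\geq0$ with $\int_1^\infty \kappa(t)t^{-1}dt<\infty$. Indeed, if $\sigma(s_0)$ is a point of $\sigma$ nearest to $p$, then $r(\sigma(s))\geq|s-s_0|/2$, and so $\Phi(t)\leq 4\int_0^t\kappa$. This covers $\Ric\geq0$ outside a compact set, as well as $\Ric\geq -C(\log(2+r))^{-1-\alpha}g$ with $\alpha>0$. We do not prove the conjecture for all shrinkers. In particular, we do not know whether a constant negative lower bound on $\Ric$ implies (\ref{Dini}).

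The same hypothesis determines the geometry at infinity. For a metric space $(Z,\theta)$ of diameter at most $\pi$, let $C(Z)$ be the cone over $Z$, in which the distance from $(u,z)$ to $(v,z')$ is $(u^2+v^2-2uv\cos\theta(z,z'))^{1/2}$.

\begin{thm}\label{Cone}
If $M$ is a noncompact shrinker satisfying (\ref{Dini}), then there is a compact metric space $Z$ of diameter at most $\pi$ such that $(M,\lambda^{-1}d,p)$ converges to $C(Z)$, based at its vertex, in the pointed Gromov--Hausdorff sense as $\lambda\to\infty$.
\end{thm}

When the Ricci curvature tends to zero at infinity, the existence of a unique cone is known from the work of Chow and Lu \cite{CL} and Munteanu and Wang \cite{MW3}. Both of our theorems need the soliton equation. A complete manifold with $\Ric\geq0$ can have infinite topological type \cite{SY}, and its asymptotic cones need not be unique \cite{Pe} or be metric cones \cite{CC}.

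It is expected that the universal cover of a shrinker with $\Ric\geq0$ is the product of a Euclidean space and a compact shrinker. This is known under nonnegative sectional curvature \cite{MW2} and in the K\"ahler case \cite{XZ}; see \cite{SX} for further results. We do not settle that question, but the second part of the next theorem reduces it to a question about the asymptotic cone.

\begin{thm}\label{Split}
Let $M$ be a shrinker with $\Ric\geq0$.
\begin{enumerate}
\item[(a)] If $x_1,\dots,x_N$ are critical points of $f$ with $r(x_1)\geq1024\,n$ and $r(x_{j+1})\geq 2r(x_j)$, then $N\leq 17^n$.
\item[(b)] If $M$ is noncompact and its asymptotic cone contains a line, then $M$ splits isometrically as $\RR\times M'$. If the cone is $\RR^k$, then $M$ is the product of $\RR^k$ and a compact manifold.
\end{enumerate}
\end{thm}

The proof of Theorem \ref{Main} follows the outline of Gromov's finiteness argument for nonnegative sectional curvature \cite{Gr}, and condition (\ref{Dini}) is an analogue of the integral condition of Abresch \cite{Ab} and Kasue \cite{Ka}. Those arguments depend on Toponogov's theorem, which is not available here. To replace it, we show that minimal geodesics from $p$ are almost integral curves of $\nabla f$ (Lemma \ref{Defect}). As in Fern\'andez-L\'opez and Garc\'ia-R\'io \cite{FG} and Wylie \cite{Wy}, the soliton equation expresses the integral of $\Ric$ along a geodesic through the values of $\nabla f$ at its ends. Applying this to a geodesic that joins two minimal geodesics from $p$, we find that they spread apart essentially no faster than in Euclidean space (Lemma \ref{Angle}). Every distant point is then close to a ray (Theorem \ref{Rays}), and this forces $|\nabla f|$ to be large there.

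\section{Proof of Theorem \ref{Main}}

All geodesics have unit speed. We use two known facts about shrinkers. The first is that $R\geq0$ \cite[Corollary 2.5]{Ch}. The second is that $f$ has a minimum point $p$ and grows quadratically from it; see \cite[Theorem 1.1]{CZ} and, for the constants, \cite[Lemma 2.1]{HM}. Together they give
\begin{equation}\label{Growth}
|\nabla f|^2\leq f,\qquad \tfrac14(r-5n)_+^2\leq f\leq\tfrac14\big(r+\sqrt{2n}\big)^2 .
\end{equation}
In particular $f$ is proper, and the function $h=f-r^2/4$ satisfies
\begin{equation}\label{Remainder}
-\tfrac52\, n r\leq h\leq nr\qquad\text{where } r\geq1 .
\end{equation}

Along a geodesic $\sigma:[0,L]\to M$ we have $(f\circ\sigma)''=\frac12-\Ric(\sigma',\sigma')$. Integrating this with the weights $1$ and $1-s/L$ gives
\begin{eqnarray}
\label{Ends}
\int_0^L\Ric(\sigma',\sigma')\,ds&=&\frac L2-\langle\nabla f,\sigma'(L)\rangle+\langle\nabla f,\sigma'(0)\rangle,\\
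\label{Tent}
\qquad\int_0^L\Big(1-\frac sL\Big)\Ric(\sigma',\sigma')\,ds&=&\frac L4+\langle\nabla f,\sigma'(0)\rangle-\frac{f(\sigma(L))-f(\sigma(0))}{L}.
\end{eqnarray}
Suppose that $\sigma$ is a minimal geodesic from $x$ to $y\neq x$. By the triangle inequality it lies in $\overline B(p,r(x)+r(y))$. The left side of (\ref{Tent}) is the average over $s$ of the integral of $\Ric(\sigma',\sigma')$ on $[0,s]$. Therefore
\begin{equation}\label{Slope}
\langle\nabla f,\sigma'(0)\rangle\geq\frac{f(y)-f(x)}{L}-\frac L4-\Phi\big(r(x)+r(y)\big).
\end{equation}

In the Gaussian shrinker, $\nabla f=\frac t2\gamma'(t)$ along every ray $\gamma$ from $p$. We measure the failure of this identity as follows.

\begin{dfn}
For a minimal geodesic $\gamma$ with $\gamma(0)=p$, let
\[
E_\gamma(t)=\nabla f(\gamma(t))-\frac t2\,\gamma'(t).
\]
\end{dfn}

\begin{lemma}\label{Defect}
On any shrinker, if $\gamma:[0,b]\to M$ is a minimal geodesic from $p$ and $1\leq a\leq b$, then
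\[
\int_a^b\frac{|E_\gamma(t)|}{t^2}\,dt\leq 2\sqrt{n/a}.
\]
\end{lemma}

\begin{proof}
Write $f(t)=f(\gamma(t))$ and $h(t)=h(\gamma(t))=f(t)-t^2/4$. By (\ref{Growth}),
\[
|E_\gamma|^2=|\nabla f|^2-tf'+\frac{t^2}4\leq f-tf'+\frac{t^2}{4}=h-th'=-t^2\Big(\frac ht\Big)' .
\]
So (\ref{Remainder}) gives
\[
\int_a^b\frac{|E_\gamma|^2}{t^2}\,dt\leq\frac{h(a)}a-\frac{h(b)}b\leq4n .
\]
Since $\int_a^b t^{-2}dt\leq1/a$, the lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

From now on assume (\ref{Dini}), and put
\[
\varepsilon(a)=8\sqrt{n/a}+2\int_a^\infty\frac{\Phi(2t)}{t^2}\,dt .
\]
Then $\varepsilon(a)\to0$ as $a\to\infty$. Also $\Phi(t)/t\leq\int_t^\infty\Phi(s)s^{-2}ds\to0$, because $\Phi$ is nondecreasing. The next lemma takes the place of Toponogov's theorem.

\begin{lemma}\label{Angle}
If $\gamma_1,\gamma_2:[0,b]\to M$ are minimal geodesics from $p$ and $1\leq a\leq b$, then
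\[
\frac{d(\gamma_1(b),\gamma_2(b))}{b}\leq\frac{d(\gamma_1(a),\gamma_2(a))}{a}+\varepsilon(a).
\]
\end{lemma}

\begin{proof}
The function $D(t)=d(\gamma_1(t),\gamma_2(t))$ is Lipschitz. Let $t\in(a,b)$ be a point of differentiability with $L=D(t)>0$, and let $\sigma$ be a minimal geodesic from $\gamma_1(t)$ to $\gamma_2(t)$. We have $\gamma_i'=\frac2t(\nabla f-E_{\gamma_i})$, so the first variation formula and (\ref{Ends}) give
\begin{eqnarray*}
D'(t)&\leq&\langle\gamma_2'(t),\sigma'(L)\rangle-\langle\gamma_1'(t),\sigma'(0)\rangle\\
&\leq&\frac2t\left(\frac L2-\int_0^L\Ric(\sigma',\sigma')\,ds+|E_{\gamma_1}(t)|+|E_{\gamma_2}(t)|\right).
\end{eqnarray*}
As $\sigma$ lies in $\overline B(p,2t)$, it follows that
\[
\Big(\frac Dt\Big)'\leq\frac{2}{t^2}\Big(\Phi(2t)+|E_{\gamma_1}(t)|+|E_{\gamma_2}(t)|\Big).
\]
This also holds at points of differentiability where $D=0$, since $D'=0$ there. Now integrate from $a$ to $b$ and apply Lemma \ref{Defect}.
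\end{proof}

Lemma \ref{Angle} lets us transfer the compactness of the unit sphere in $T_pM$ to all large scales at once.

\begin{thm}\label{Rays}
Let $M$ be a noncompact shrinker satisfying (\ref{Dini}), and let $\delta>0$. Then there are $t_0\geq 1$ and finitely many rays $\eta_1,\dots,\eta_N$ from $p$ with the following property. If $\gamma$ is a ray from $p$, or a minimal geodesic from $p$ of length at least $t_0$, then there is an index $i$ such that
\[
d(\gamma(t),\eta_i(t))\leq\delta t\qquad\text{for all $t\geq t_0$ in the domain of $\gamma$.}
\]
\end{thm}

\begin{proof}
Choose $a\geq1$ with $\varepsilon(a)\leq\delta/2$. Let $S_t$ be the set of unit vectors $v\in T_pM$ for which $s\mapsto\exp_p(sv)$ is minimal on $[0,t]$. These sets are compact and decrease with $t$, and their intersection $S_\infty$ consists of the initial vectors of rays. By compactness there are rays $\eta_1,\dots,\eta_N$ such that the open sets
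\[
U_i=\{v:\ d(\exp_p(av),\eta_i(a))<\delta a/2\}
\]
cover $S_\infty$. They then cover $S_{t_0}$ for some $t_0\geq a$. If $\gamma'(0)\in U_i$, Lemma \ref{Angle} applied to $\gamma$ and $\eta_i$ gives the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
We may assume that $M$ is noncompact. Let $x$ be a point with $t=r(x)\geq1$, and suppose that $\eta$ is a minimal geodesic from $p$ of length at least $2t$ with $d(x,\eta(t))\leq\delta t$. Put $y=\eta(2t)$ and $L=d(x,y)$. Then $t\leq L\leq(1+\delta)t$, and $f(y)-f(x)\geq\frac34t^2-6nt$ by (\ref{Remainder}). Hence (\ref{Slope}) gives
\begin{equation}\label{Gradient}
|\nabla f|(x)\geq\left(\frac{3}{4(1+\delta)}-\frac{1+\delta}{4}\right)t-6n-\Phi(3t).
\end{equation}
By Theorem \ref{Rays}, for each $\delta>0$ such an $\eta$ exists whenever $r(x)$ is large enough. Since $\Phi(3t)/t\to0$, we conclude that
\[
\liminf_{x\to\infty}\frac{|\nabla f|(x)}{r(x)}\geq\frac12 .
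\]
On the other hand $f/r^2\to1/4$, so $0\leq R=f-|\nabla f|^2=o(r^2)$. The proper function $f$ has no critical points in $\{f\geq c\}$ when $c$ is large. The flow of $\nabla f/|\nabla f|^2$ identifies this set with $\{f=c\}\times[0,\infty)$, so $M$ is diffeomorphic to the interior of $\{f\leq c\}$.
\end{proof}

\section{Proof of Theorem \ref{Cone}}

To obtain the law of cosines we must compare points at different distances from $p$. For rays $\gamma_1,\gamma_2$ from $p$ and $a,b>0$, let
\[
D(a,b)=d(\gamma_1(a),\gamma_2(b)),\qquad c(a,b)=\frac{a^2+b^2-D(a,b)^2}{2ab}.
\]
Thus $c$ is the cosine of the Euclidean comparison angle at $p$. It is locally Lipschitz.

\begin{lemma}\label{Hinge}
Let $b,T\geq1$ with $b\leq T$. For almost every $a\in[1,T]$,
\[
\frac{\partial c}{\partial a}(a,b)\geq-\frac{4T}{b}\cdot\frac{2n+\Phi(2T)+|E_{\gamma_1}(a)|}{a^2}.
\]
\end{lemma}

\begin{proof}
Put $x=\gamma_1(a)$ and $y=\gamma_2(b)$. We may assume that $a\neq b$, so that $D>0$, and that $\partial_aD$ exists. Let $\sigma$ be a minimal geodesic from $x$ to $y$. The first variation formula and (\ref{Slope}) give
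\[
a\,\partial_aD\leq-2\langle\nabla f-E_{\gamma_1},\sigma'(0)\rangle
\leq2\left(\frac{f(x)-f(y)}{D}+\frac D4+\Phi(2T)+|E_{\gamma_1}|\right).
\]
Multiply by $2D$ and substitute $4f(x)-4f(y)=a^2-b^2+4h(x)-4h(y)$. The result is
\begin{eqnarray*}
2a^2b\,\partial_ac&=&a^2-b^2+D^2-a\,\partial_a(D^2)\\
&\geq&-4\Big(h(x)-h(y)+D\big(\Phi(2T)+|E_{\gamma_1}|\big)\Big).
\end{eqnarray*}
Finally, $h(x)-h(y)\leq4nT$ by (\ref{Remainder}), and $D\leq2T$.
\end{proof}

\begin{lemma}\label{Cosines}
There is $\theta=\theta(\gamma_1,\gamma_2)\in[0,\pi]$ such that, as $\lambda\to\infty$,
\[
\lambda^{-1}D(\lambda u,\lambda v)\to\big(u^2+v^2-2uv\cos\theta\big)^{1/2},
\]
uniformly for $u,v$ in bounded subsets of $[0,\infty)$.
\end{lemma}

\begin{proof}
Lemma \ref{Angle} shows that the upper limit of $D(t,t)/t$ as $t\to\infty$ is at most its lower limit. Write the limit as $2\sin(\theta/2)$. Then $c(t,t)\to\cos\theta$.

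Fix $0<u\leq v$. Integrate Lemma \ref{Hinge} over $a\in[\lambda u,\lambda v]$, with $T=\lambda v$ and $b\in\{\lambda u,\lambda v\}$. By Lemma \ref{Defect}, the total error is at most
\[
\frac{4v}{u}\left(\frac{2n+\Phi(2\lambda v)}{\lambda u}+2\sqrt{\frac{n}{\lambda u}}\right),
\]
which tends to zero. The same holds with the two rays interchanged, so
\[
c(\lambda u,\lambda u)-o(1)\leq c(\lambda u,\lambda v)\leq c(\lambda v,\lambda v)+o(1).
\]
Hence $c(\lambda u,\lambda v)\to\cos\theta$, and by symmetry this is true for all $u,v>0$. The convergence in the statement is uniform because $\lambda^{-1}D(\lambda u,\lambda v)$ is $1$-Lipschitz in each variable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cone}]
We first check that $\theta$ satisfies the triangle inequality. Given three rays, write $\theta_{ij}=\theta(\gamma_i,\gamma_j)$. We may assume that $\theta_{12}+\theta_{23}<\pi$. Take unit vectors $e_1,e_2,e_3$ in the plane with successive angles $\theta_{12}$ and $\theta_{23}$, and choose $v>0$ so that $ve_2$ lies on the segment from $e_1$ to $e_3$. The triangle inequality for $\gamma_1(\lambda)$, $\gamma_2(\lambda v)$, $\gamma_3(\lambda)$ gives, in the limit, $2\sin(\theta_{13}/2)\leq|e_1-e_3|$. So $\theta_{13}\leq\theta_{12}+\theta_{23}$.

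Let $Z$ be the metric space obtained from the set of rays from $p$ by identifying those at $\theta$-distance zero. For every $a\geq1$, Lemma \ref{Angle} gives
\[
2\sin\frac{\theta(\gamma_1,\gamma_2)}2\leq\frac{d(\gamma_1(a),\gamma_2(a))}{a}+\varepsilon(a).
\]
Thus the natural surjection from the compact set $S_\infty$ onto $Z$ is continuous, and $Z$ is compact.

Fix $K,\delta>0$, and take $t_0$ and $\eta_1,\dots,\eta_N$ from Theorem \ref{Rays}. In the metric $\lambda^{-1}d$, the points $\eta_i(\lambda u)$ with $0\leq u\leq K$ are $(\delta K+t_0/\lambda)$-dense in the closed ball of radius $K$ about $p$. The points $(u,\eta_i)$ with $0\leq u\leq K$ are $\delta K$-dense in the closed ball of radius $K$ about the vertex of $C(Z)$. The correspondence $\eta_i(\lambda u)\leftrightarrow(u,\eta_i)$ matches the base points, and its distortion tends to zero by Lemma \ref{Cosines}. Since $K$ and $\delta$ are arbitrary, the theorem follows.
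\end{proof}

\section{Proof of Theorem \ref{Split}}

In this section $\Ric\geq0$, so $\Phi=0$. We write $\Delta_f=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle$ and $\rho=2\sqrt f$. By (\ref{Growth}), $\rho$ is $1$-Lipschitz and $|\rho-r|\leq5n$. Let $\Psi_s$ be the flow of $\nabla f$. Since $|\nabla f|^2\leq f$ and $f$ is proper, it exists for all $s\geq0$ and satisfies
\begin{equation}\label{Flow}
\rho(\Psi_s(x))\leq e^{s/2}\rho(x).
\end{equation}

If $\gamma$ is a ray from $p$, then $t-\rho(\gamma(t))$ is nondecreasing and bounded. So the following limit exists locally uniformly, and it differs from the Busemann function $\lim_{t\to\infty}(t-d(x,\gamma(t)))$ by a constant of size at most $5n$.

\begin{dfn}
For a ray $\gamma$ from $p$, let
\[
\beta_\gamma(x)=\lim_{t\to\infty}\big(\rho(\gamma(t))-d(x,\gamma(t))\big).
\]
\end{dfn}

The function $\beta_\gamma$ is $1$-Lipschitz and $\beta_\gamma\leq\rho$. Part (ii) of the next lemma is a weighted Laplacian comparison of the kind used for splitting theorems by Munteanu and Wang \cite{MW1}. Its proof cuts off the second variation near an endpoint, as in Hamilton \cite{Ha} and Wylie \cite[Lemma 2.2]{Wy}. Shi and Xu \cite[Section 4]{SX} also apply (\ref{Tent}) to Busemann functions.

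\begin{lemma}\label{Busemann}
Let $\gamma$ be a ray from $p$ and let $\beta=\beta_\gamma$.
\begin{enumerate}
\item[(i)] $\beta(\Psi_s(x))\geq e^{s/2}\beta(x)$ for all $x\in M$ and $s\geq0$.
\item[(ii)] $\Delta_f\beta\geq-\beta/2$ in the sense of distributions.
\item[(iii)] For every ray $\eta$ from $p$ and every $a\geq1$,
\[
\beta(\eta(a))\leq a\cos\theta(\eta,\gamma)+13n+8\sqrt{na}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ range over a fixed compact set and let $t$ be large. Put $z=\gamma(t)$, $L=d(x,z)$, $\beta_t(x)=\rho(z)-L$, and
\[
Q_t(x)=\frac{f(z)-f(x)}{L}-\frac L4=\frac{\beta_t(x)}2+\frac{\beta_t(x)^2-4f(x)}{4L}.
\]
Then $Q_t\to\beta/2$ uniformly as $t\to\infty$. If $\sigma$ is a minimal geodesic from $x$ to $z$, then (\ref{Tent}) reads
\begin{equation}\label{Q}
\int_0^L\Big(1-\frac sL\Big)\Ric(\sigma',\sigma')\,ds=\langle\nabla f,\sigma'(0)\rangle-Q_t(x).
\end{equation}

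The left side is nonnegative. By the first variation formula it follows that $\frac{d}{ds}\beta_t(\Psi_s(x))\geq Q_t(\Psi_s(x))$ for almost every $s$ in any given bounded interval, once $t$ is large. Integrating and letting $t\to\infty$ shows that the locally Lipschitz function $w(s)=\beta(\Psi_s(x))$ satisfies $w'\geq w/2$ almost everywhere. This proves (i).

For (ii), suppose first that $x$ is not in the cut locus of $z$, and let
\[
\phi(s)=\min\big\{\sqrt{1-s/L},\ L-s\big\}.
\]
Since $\phi(0)=1$ and $\phi(L)=0$, the second variation formula gives
\[
\Delta d(\cdot,z)(x)\leq\int_0^L\big((n-1)(\phi')^2-\phi^2\,\Ric(\sigma',\sigma')\big)\,ds .
\]
We compute $\int_0^L(\phi')^2ds=(2+\log L)/(2L)$. The difference $\psi=1-s/L-\phi^2$ is supported in $[L-1/L,L]$ and vanishes at both ends of that interval. There $|\psi'|\leq1/L$, and $|\nabla f|=O(L)$ by (\ref{Growth}). Using (\ref{Soliton}) and integrating by parts,
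\[
\int_0^L\psi\,\Ric(\sigma',\sigma')\,ds=\int_0^L\Big(\frac\psi2+\psi'\,(f\circ\sigma)'\Big)ds=O(1/L).
\]
Since $\nabla d(\cdot,z)(x)=-\sigma'(0)$, these estimates and (\ref{Q}) give
\[
\Delta_f\beta_t\geq-Q_t-O\Big(\frac{\log t}{t}\Big)
\]
off the cut locus, uniformly on our compact set. The cut locus has measure zero and $d(\cdot,z)$ is locally semiconcave away from $z$, so the inequality also holds in the sense of distributions. Let $t\to\infty$ to obtain (ii).

For (iii), apply Lemma \ref{Hinge} with $\gamma_1=\eta$, $\gamma_2=\gamma$ and $T=b$, and integrate from $a$ to $b$. By Lemma \ref{Defect},
\[
c(a,b)\leq c(b,b)+\frac{8n}{a}+8\sqrt{n/a}.
\]
As $b\to\infty$ we have $c(b,b)\to\cos\theta(\eta,\gamma)$, while $a\,c(a,b)$ tends to the value of the Busemann function of $\gamma$ at $\eta(a)$. This value differs from $\beta(\eta(a))$ by at most $5n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Split}]
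For (a), let $\gamma_j$ be a minimal geodesic from $p$ to $x_j$, and put $a=1024\,n$, so that $\varepsilon(a)=1/4$. Let $i<j$ and $t=r(x_i)$. If $d(x_i,\gamma_j(t))\leq t/2$, then the computation leading to (\ref{Gradient}), which does not use noncompactness, gives $|\nabla f|(x_i)\geq t/8-6n>0$. This is impossible, so Lemma \ref{Angle} shows that $d(\gamma_i(a),\gamma_j(a))>a/4$. The balls $B(\gamma_j(a),a/8)$ are therefore disjoint. They lie in $B(p,9a/8)$, which in turn lies in each $B(\gamma_j(a),17a/8)$. The Bishop--Gromov inequality gives $N\leq17^n$.

For (b), suppose that $C(Z)$ contains a line. The angle at the vertex between its points with parameters $t$ and $-t$ tends to $\pi$. Since $Z$ is compact, there are rays $\gamma_1,\gamma_2$ with $\theta(\gamma_1,\gamma_2)=\pi$. Let $u=\beta_{\gamma_1}+\beta_{\gamma_2}$. Every ray $\eta$ from $p$ has $\theta(\eta,\gamma_1)+\theta(\eta,\gamma_2)\geq\pi$, and hence
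\[
\cos\theta(\eta,\gamma_1)+\cos\theta(\eta,\gamma_2)\leq0 .
\]
So $u(\eta(a))\leq26n+16\sqrt{na}$ by Lemma \ref{Busemann}(iii). As $u$ is $2$-Lipschitz, Theorem \ref{Rays} now implies that
\begin{equation}\label{Sublinear}
\limsup_{x\to\infty}\frac{u(x)}{\rho(x)}\leq0 .
\end{equation}

If $u(x)>0$ at some point, then $\rho(x)>0$. By Lemma \ref{Busemann}(i) and (\ref{Flow}), the curve $\Psi_s(x)$ goes to infinity, and $u/\rho\geq u(x)/\rho(x)$ along it. This contradicts (\ref{Sublinear}), so $u\leq0$ on $M$.

Let $\chi_j\geq 0$ be Lipschitz functions with compact support, equal to $1$ on $B(p,j)$, with $|\nabla\chi_j|\leq1/j$. By Lemma \ref{Busemann}(ii),
\[
\frac12\int_M|u|\,\chi_j\,e^{-f}\leq-\int_M\langle\nabla u,\nabla\chi_j\rangle\,e^{-f}\leq\frac2j\int_Me^{-f}.
\]
The last integral is finite by (\ref{Growth}) and volume comparison. Letting $j\to\infty$ gives $u\equiv0$.

For $i=1,2$, let $\sigma_i$ be a ray from $p$ along which $\beta_{\gamma_i}$ increases at unit rate; we may take $\sigma_i=\gamma_i$. Since $\beta_{\gamma_1}=-\beta_{\gamma_2}$,
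\[
d(\sigma_1(s),\sigma_2(s'))\geq\beta_{\gamma_1}(\sigma_1(s))-\beta_{\gamma_1}(\sigma_2(s'))=s+s' .
\]
Thus $M$ contains a line, and it splits by the Cheeger--Gromoll theorem \cite{CG}.

Finally, suppose that the cone is $\RR^k$. Write $M=\RR^j\times M'$, where $M'$ contains no line. Then $M'$ is a point or, with the restriction of $f$, a shrinker with $\Ric\geq0$. If $M'$ were noncompact, its cone $C'$ would have more than one point and, by what we have just proved, would contain no line. But $\RR^j\times C'$ is isometric to $\RR^k$, which identifies $C'$ with the orthogonal complement of a $j$-plane. So $M'$ is compact and $j=k$.
\end{proof}

\begin{thebibliography}{MW3}

\bibitem[Ab]{Ab} U.~Abresch, \emph{Lower curvature bounds, Toponogov's theorem, and bounded topology}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985), 651--670.

\bibitem[CZ]{CZ} H.-D.~Cao and D.~Zhou, \emph{On complete gradient shrinking Ricci solitons}, J. Differential Geom. \textbf{85} (2010), 175--185.

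\bibitem[CC]{CC} J.~Cheeger and T.~H.~Colding, \emph{On the structure of spaces with Ricci curvature bounded below.~I}, J. Differential Geom. \textbf{46} (1997), 406--480.

\bibitem[CG]{CG} J.~Cheeger and D.~Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. \textbf{6} (1971), 119--128.

\bibitem[Ch]{Ch} B.-L.~Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. \textbf{82} (2009), 363--382.

\bibitem[CL]{CL} B.~Chow and P.~Lu, \emph{Uniqueness of asymptotic cones of complete noncompact shrinking gradient Ricci solitons with Ricci curvature decay}, C. R. Math. Acad. Sci. Paris \textbf{353} (2015), 1007--1009.

\bibitem[EZ]{EZ} C.~Esparza and J.~Zhang, \emph{A Matsushima theorem, uniqueness and K-polystability for K\"ahler--Ricci shrinkers}, arXiv:2610.03592.

\bibitem[FMZ]{FMZ} F.~Fang, J.~Man and Z.~Zhang, \emph{Complete gradient shrinking Ricci solitons have finite topological type}, C. R. Math. Acad. Sci. Paris \textbf{346} (2008), 653--656; arXiv:0801.0103.

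\bibitem[FG]{FG} M.~Fern\'andez-L\'opez and E.~Garc\'ia-R\'io, \emph{A remark on compact Ricci solitons}, Math. Ann. \textbf{340} (2008), 893--896.

\bibitem[Gr]{Gr} M.~Gromov, \emph{Curvature, diameter and Betti numbers}, Comment. Math. Helv. \textbf{56} (1981), 179--195.

\bibitem[Ha]{Ha} R.~S.~Hamilton, \emph{The formation of singularities in the Ricci flow}, Surveys in Differential Geometry, Vol.~II, International Press, 1995, 7--136.

\bibitem[HM]{HM} R.~Haslhofer and R.~M\"uller, \emph{A compactness theorem for complete Ricci shrinkers}, Geom. Funct. Anal. \textbf{21} (2011), 1091--1116.

\bibitem[He]{He} F.~He, \emph{Topology of gradient Ricci shrinkers via weighted $L^2$ cohomology}, arXiv:2605.04476.

\bibitem[Ka]{Ka} A.~Kasue, \emph{A compactification of a manifold with asymptotically nonnegative curvature}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{21} (1988), 593--622.

\bibitem[LZ]{LZ} Y.~Li and J.~Zhang, \emph{Scalar curvature bounds and tangent cones for K\"ahler--Ricci shrinkers}, arXiv:2610.05643.

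\bibitem[MW1]{MW1} O.~Munteanu and J.~Wang, \emph{Geometry of manifolds with densities}, Adv. Math. \textbf{259} (2014), 269--305.

\bibitem[MW2]{MW2} O.~Munteanu and J.~Wang, \emph{Positively curved shrinking Ricci solitons are compact}, J. Differential Geom. \textbf{106} (2017), 499--505.

\bibitem[MW3]{MW3} O.~Munteanu and J.~Wang, \emph{Conical structure for shrinking Ricci solitons}, J. Eur. Math. Soc. \textbf{19} (2017), 3377--3390.

\bibitem[Pe]{Pe} G.~Perelman, \emph{A complete Riemannian manifold of positive Ricci curvature with Euclidean volume growth and nonunique asymptotic cone}, Comparison Geometry, MSRI Publ. \textbf{30}, Cambridge Univ. Press, 1997, 165--166.

\bibitem[SY]{SY} J.-P.~Sha and D.-G.~Yang, \emph{Examples of manifolds of positive Ricci curvature}, J. Differential Geom. \textbf{29} (1989), 95--103.

\bibitem[SX]{SX} Y.~Shi and Y.~Xu, \emph{A tensor compactness principle and applications to Ricci solitons}, arXiv:2612.12679.

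\bibitem[SZ]{SZ} S.~Sun and J.~Zhang, \emph{K\"ahler--Ricci shrinkers and Fano fibrations}, arXiv:2410.09661.

\bibitem[Wy]{Wy} W.~Wylie, \emph{Complete shrinking Ricci solitons have finite fundamental group}, Proc. Amer. Math. Soc. \textbf{136} (2008), 1803--1806.

\bibitem[XZ]{XZ} T.~Xu and Z.~Zhang, \emph{On the structure of K\"ahler--Ricci shrinkers}, arXiv:2610.28238.

\end{thebibliography}

\end{document}
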